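\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\dd{\mathrm d}
\def\T{\mathrm T}
\def\RM{\mathbb R}
\def\CM{\mathbb C}
\def\SO{\mathrm{SO}}
\def\U{\mathrm U}
\def\Ric{\mathrm{Ric}}
\def\Scal{\mathrm{Scal}}
\def\dv{\operatorname{div}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\title[Weyl holonomy of Einstein manifolds]{Conformal products and the holonomy of Weyl connections on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Weyl connection on a Riemannian manifold $(M,g)$ is a torsion-free connection preserving the conformal class of $g$. We determine the Weyl connections with non-generic holonomy on compact Einstein manifolds. The main step is a local theorem of Goldberg--Sachs type, valid in every dimension: on an Einstein manifold, a Weyl connection preserving a distribution of rank and corank at least $2$ is closed. We deduce that every non-trivial conformal product structure on a compact Einstein manifold comes from a warped product, which settles the case left open by Moroianu and Pilca. It follows that a compact Einstein manifold carries a Weyl connection with non-generic holonomy, other than its Levi-Civita connection, only if its scalar curvature is positive and its universal covering is a warped product or one of the examples of Page, Chen--LeBrun--Weber and B\'erard-Bergery.
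\end{abstract}
\maketitle

\section{Introduction}

By a theorem of M.~Obata \cite{Obata}, the round sphere is the only compact Einstein manifold whose conformal class contains a second, non-homothetic Einstein metric. Since most reductions of the Riemannian holonomy imply the Einstein condition, a compact Einstein metric is seldom conformal to another metric with special holonomy. Two cases escape this argument: K\"ahler metrics and Riemannian products. F.~Madani, A.~Moroianu and M.~Pilca \cite{MMP} settled the first one, even when the K\"ahler metric exists only locally. In other words, they described the compact Einstein manifolds carrying a conformal torsion-free connection which preserves a complex structure. It is natural to ask the same question for an arbitrary reduction of the holonomy, and our aim is to answer it.

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge3$, with Levi-Civita connection $\nabla$. A {\em Weyl connection} is a torsion-free connection $D$ such that
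\[Dg=-2\theta\otimes g\]
for some $1$-form $\theta$, called the Lee form. It is {\em closed} or {\em exact} when $\theta$ is, which means that it is locally or globally the Levi-Civita connection of a metric conformal to $g$. Its restricted holonomy group lies in $\RM^{>0}\times\SO(n)$, and is called {\em non-generic} if it does not project onto $\SO(n)$.

A {\em conformal product structure} \cite{BM} is a Weyl connection together with a parallel orthogonal splitting $\T M=E\oplus F$, of ranks $p,q\ge1$. Equivalently, $M$ has two complementary orthogonal foliations with totally umbilical leaves. In contrast with the K\"ahler case, such a connection need not be closed in any dimension. Its curvature $\dd\theta$ depends on an arbitrary function on $M$, and this is the source of the difficulty.

We consider the following three problems.

{\bf P1.} Can a conformal product structure on an Einstein manifold be non-closed?

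{\bf P2.} Which compact Einstein manifolds carry a conformal product structure with $D\ne\nabla$?

{\bf P3.} Which compact Einstein manifolds carry a Weyl connection $D\ne\nabla$ with non-generic holonomy?

The closed case of P2 is well understood. W.~K\"uhnel and H.-B.~Rademacher \cite{KR} classified the Einstein metrics which are conformal to Riemannian products (see also \cite{Mor}), and F.~Belgun, B.~Flamencourt and A.~Moroianu \cite{BFM} excluded the closed non-exact structures on compact Einstein manifolds. Without assuming closedness, Moroianu and Pilca \cite{MP1,MP2} showed that the metric is a warped product under an additional hypothesis: the function $\alpha$ in the local form \eqref{local} below should depend only on the second factor. They left the general case open.

In dimension $4$ and for $p=q=2$, the answer to P1 is negative by the Riemannian Goldberg--Sachs theorem \cite{AG}, applied to both orientations. Our main result is that this four-dimensional phenomenon persists in all dimensions, with no global assumption.

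\begin{Theorem}\label{p1}
Let $(D,E,F)$ be a conformal product structure of ranks $p,q\ge2$ on a Riemannian manifold $(M,g)$. If $g$ is Einstein, or more generally if $\Ric=\lambda_1g|_E+\lambda_2g|_F$ for two functions $\lambda_1,\lambda_2$, then $D$ is closed.
\end{Theorem}

Together with \cite{KR}, this gives the local classification of Einstein conformal products of ranks at least $2$. The proof occupies Section \ref{slocal}. We first show that $\dd\theta$ is governed by a single function $h$, and that $h$ and two further invariants satisfy a closed system of first order equations. If $\dd\theta\ne0$, the compatibility conditions confine these three functions to an algebraic curve. We then follow this curve to a point where $h=0$, and find that none of its branches has a slope allowed by the system.

Theorem \ref{p1} fails for $p=1$ (Example \ref{exline}), but this case is ruled out on compact manifolds by a sequence of integral formulas. This leads to the answer to P2.

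\begin{Theorem}\label{p2}
Let $(D,E,F)$ be a conformal product structure on a compact Einstein manifold $(M^n,g)$, with $n\ge3$ and $D\ne\nabla$. Then $p,q\ge2$, $n\ge5$, and the scalar curvature of $g$ is positive. The universal covering of $(M,g)$ is a warped product
\[(M_1\times M_2,\ g_1+f^2g_2),\]
where $f$ is a non-constant positive function on $M_1$. The distributions $E$ and $F$ are tangent to the two factors, and $D$ is the Levi-Civita connection of $f^{-2}g_1+g_2$.
\end{Theorem}

Compact Einstein warped products with non-constant $f$ do exist \cite{Bohm,LPP}. Combining Theorem \ref{p2} with \cite{MMP} and with the holonomy classification, we obtain the answer to P3.

\begin{Theorem}\label{p3}
Let $D\ne\nabla$ be a Weyl connection with non-generic holonomy on a compact Einstein manifold $(M^n,g)$, $n\ge3$. Then the scalar curvature of $g$ is positive, $D$ is exact, and one of the following holds.
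\begin{enumerate}
\item The restricted holonomy of $D$ is reducible, $n\ge5$, and the universal covering of $(M,g,D)$ is as in Theorem \ref{p2}.
\item The restricted holonomy of $D$ is $\U(n/2)$, and the universal covering of $(M,g)$ is homothetic to
\begin{enumerate}
\item the Page metric \cite{Page} or the Chen--LeBrun--Weber metric \cite{CLW}, if $n=4$;
\item one of the conformally K\"ahler Einstein metrics of B\'erard-Bergery \cite{BB}, if $n\ge6$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

In particular, on a compact Einstein manifold of non-positive scalar curvature, every Weyl connection other than $\nabla$ has generic holonomy. This applies to flat, Calabi--Yau, hyperk\"ahler, $\mathrm G_2$ and $\mathrm{Spin}(7)$-manifolds, to negative K\"ahler--Einstein manifolds, and to compact quotients of irreducible symmetric spaces of non-compact type.

Two questions are not addressed here. We do not classify the compact Einstein warped products themselves, and we do not describe locally the non-closed structures with $p=1$.

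\section{Preliminaries on conformal products}

Let $(D,E,F)$ be a conformal product structure of ranks $p,q$. Throughout the paper we put
\[P:=p-1,\qquad Q:=q-1,\qquad N:=P+Q=n-2.\]
Since $D$ is torsion-free, $E$ and $F$ are integrable. Every point thus has a neighbourhood $U_1\times U_2$, with coordinates $(x^i,y^j)$, on which $E=\T U_1$ and $F=\T U_2$. We write $\dd=\dd_1+\dd_2$ accordingly, and for a function $u$ we denote by $\dd_1\dd_2u$ the tensor $\sum(\partial_{x^i}\partial_{y^j}u)\,\dd x^i\otimes\dd y^j$. The next two lemmas are standard (cf. \cite{BM,MP1}).

\begin{Lemma}
There exist metrics $g_1$ on $U_1$ and $g_2$ on $U_2$, and functions $\alpha,\beta$ on $U_1\times U_2$, such that
\begin{equation}\label{local}
g=e^{2\alpha}g_1+e^{2\beta}g_2,\qquad\theta=-\dd_1\beta-\dd_2\alpha.
\end{equation}
In particular, $D$ is closed if and only if $\dd_1\dd_2(\alpha-\beta)=0$.
\end{Lemma}

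\begin{proof}
The vector $D_{\partial_{y^j}}\partial_{x^i}=D_{\partial_{x^i}}\partial_{y^j}$ lies in $E\cap F$, so it vanishes. Hence $\partial_{y^j}(g|_E)=-2\theta(\partial_{y^j})g|_E$, and similarly for $g|_F$.
\end{proof}

We set
\[\xi:=\dd_1\beta,\qquad\eta:=\dd_2\alpha,\qquad\gamma:=e^{2(\alpha-\beta)}g_1,\]
and view $\gamma$ as a family of conformal metrics on $U_1$, parametrized by $y\in U_2$. For two bilinear forms on $E$, the symbol $\equiv$ means that their difference is a function times $g_1$. We abbreviate $\xi\otimes\xi$ to $\xi^2$.

\begin{Lemma}
The Ricci tensor of $g$ satisfies
\begin{align}
\Ric|_{E\otimes F}&=N\,\xi\otimes\eta-P\,\dd_1\dd_2\alpha-Q\,\dd_1\dd_2\beta,\label{mixed}\\
\Ric|_{E\otimes E}&\equiv\Ric^\gamma-N(\nabla^\gamma\xi-\xi^2).\label{pure}
\end{align}
\end{Lemma}

\begin{proof}
Put $\psi:=\alpha-\beta$ and $g':=e^{2\psi}g_1+g_2$, so that $g=e^{2\beta}g'$. For $g'$, the leaves of $F$ are totally geodesic, and those of $E$ are umbilical with second fundamental form $-\gamma\otimes\operatorname{grad}_{g_2}\psi$. The Gauss, Codazzi and Riccati equations show that $\Ric^{g'}$ restricts to $-P\,\dd_1\dd_2\psi$ on $E\otimes F$, and that $\Ric^{g'}\equiv\Ric^\gamma$ on $E\otimes E$. The $g'$-Hessian of $\beta$ restricts to $\dd_1\dd_2\beta-\xi\otimes\dd_2\psi$ on $E\otimes F$, and is $\equiv\nabla^\gamma\xi$ on $E\otimes E$. Finally, $\Ric^g$ differs from $\Ric^{g'}-N(\nabla^{g'}\dd\beta-\dd\beta\otimes\dd\beta)$ by a multiple of $g'$, by \cite[Theorem 1.159]{Besse}.
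\end{proof}

If a closed Weyl connection preserves an orthogonal complex structure $J$, then $(g,J)$ is locally conformally K\"ahler (lcK), and it is K\"ahler if and only if $\theta=0$. We will use the following result, which builds on work of LeBrun and of Derdzinski and Maschler.

\begin{Theorem}[{\cite[Theorem 1.1]{MMP}}]\label{mmp}
Let $(M^n,g,J)$, $n\ge4$, be a compact lcK manifold such that $g$ is Einstein and $(g,J)$ is not K\"ahler. Then the Lee form is exact and the scalar curvature is positive. If $n=4$, then $(M,J)$ is a blow-up of $\CM P^2$ at one, two or three points. If $n\ge6$, then $g$ is one of the metrics of B\'erard-Bergery \cite{BB}.
\end{Theorem}

\section{Einstein conformal products of ranks at least two}\label{slocal}

In this section $P,Q\ge1$, and the Ricci tensor is as in Theorem \ref{p1}. Define
\[\phi:=\tfrac1N\,\dd_1\dd_2(\alpha-\beta),\qquad T:=\nabla^\gamma\xi-\xi^2.\]
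By \eqref{mixed} and \eqref{pure} we have
\begin{gather}
\dd_1\dd_2\alpha=\xi\otimes\eta+Q\phi,\qquad\dd_1\dd_2\beta=\xi\otimes\eta-P\phi,\label{e1}\\
\Ric^\gamma\equiv NT.\label{e2}
\end{gather}
We have to prove that $\phi=0$. We therefore assume that $\phi$ vanishes nowhere on some non-empty open set, which will be shrunk finitely many times.

\subsection{The structure equations}

A dot will denote the derivative with respect to one of the coordinates $y^j$. We put $\omega:=\phi(\cdot,\partial_{y^j})=\frac1N\dd_1(\dot\alpha-\dot\beta)$. Then $\dd_1\omega=0$, and \eqref{e1} reads
\begin{equation}\label{dot}
\dd_1\dot\alpha=\dot\alpha\,\xi+Q\omega,\qquad\dd_1\dot\beta=\dot\alpha\,\xi-P\omega.
\end{equation}

\begin{Lemma}\label{lh}
After shrinking, $\xi$ and $\eta$ vanish nowhere, and $\phi=h\,\xi\otimes\eta$ for a nowhere vanishing function $h$ whose differential lies in the span of $\xi$ and $\eta$.
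\end{Lemma}

\begin{proof}
If $\xi$ or $\eta$ vanished on an open set, \eqref{e1} would give $\phi=0$ there. We may thus assume that they have no zeros. Applying $\dd_1$ to the second equation in \eqref{dot} gives $\dd_1\dot\alpha\wedge\xi=0$, so $\omega\wedge\xi=0$ by the first one. The same argument applies to the other factor, hence $\phi=h\,\xi\otimes\eta$ for some function $h$. Now $\omega=h\dot\alpha\,\xi$, and $\dd_1\omega=0$ becomes $\dot\alpha\,\dd_1h\wedge\xi=0$. This holds for every $j$, so $\dd_1h\wedge\xi=0$. Similarly $\dd_2h\wedge\eta=0$.
\end{proof}

We introduce the functions
\[a:=1-Ph,\qquad b:=1+Qh.\]
Exchanging the two factors amounts to the substitutions $P\leftrightarrow Q$, $\xi\leftrightarrow\eta$, $h\to-h$, $a\leftrightarrow b$. From \eqref{e1} we get
\[\dd\xi=a\,\eta\wedge\xi,\qquad\dd\eta=b\,\xi\wedge\eta.\]
Call a function $u$ {\em admissible} if $\dd u=u_1\xi+u_2\eta$ for some functions $u_1,u_2$. The identity $\dd^2u=0$ then shows that $u_1$ and $u_2$ are admissible too, and that
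\begin{equation}\label{comm}
(u_1)_2-(u_2)_1+a\,u_1-b\,u_2=0.
\end{equation}

\begin{Lemma}\label{lsys}
After shrinking, $h\ne\pm1$, and there exist admissible functions $\mu,\nu$ such that
\begin{align}
h_1&=(1-h)\mu-2hb,&\mu_2&=-(P-1+2a)\mu+Q(1+h)\nu,\label{s1}\\
h_2&=-(1+h)\nu-2ha,&\nu_1&=-(Q-1+2b)\nu+P(1-h)\mu.\label{s2}
\end{align}
The functions $m:=\mu+b$ and $l:=\nu+a$ satisfy
\begin{equation}\label{s3}
m_2=-2a(m-1)-(P-1)\mu,\qquad l_1=-2b(l-1)-(Q-1)\nu.
\end{equation}
Moreover, $m=1$ if $p=2$, and $l=1$ if $q=2$.
\end{Lemma}

\begin{proof}
We differentiate \eqref{e2} with respect to $y^j$. Since $\dot\gamma=2(\dot\alpha-\dot\beta)\gamma$ and $\dd_1(\dot\alpha-\dot\beta)=N\omega$, the formulas for a conformal variation give
\[\partial_{y^j}\Ric^\gamma\equiv-(P-1)N\,\nabla^\gamma\omega,\qquad
\partial_{y^j}(\nabla^\gamma\xi)\equiv\nabla^\gamma\dot\xi-N(\omega\otimes\xi+\xi\otimes\omega).\]
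We have $\omega=h\dot\alpha\,\xi$, and \eqref{dot} gives $\dd_1\dot\alpha=b\dot\alpha\,\xi$ and $\dot\xi=\dot\alpha\,\xi-P\omega=a\dot\alpha\,\xi$. With $S:=T-Qh\,\xi^2=\nabla^\gamma\xi-b\,\xi^2$, we obtain
\[\dot T\equiv\dot\alpha\big(\nabla^\gamma\xi+(b-2Nh-2a)\xi^2\big)-P\,\nabla^\gamma\omega=\dot\alpha\,S-P\,\nabla^\gamma\omega.\]
On the other hand, $\dot T\equiv-(P-1)\nabla^\gamma\omega$ by \eqref{e2}. Therefore
\begin{equation}\label{var}
\nabla^\gamma\omega\equiv\dot\alpha\,S,\qquad\dot T\equiv-(P-1)\dot\alpha\,S.
\end{equation}
Differentiating $\omega=h\dot\alpha\,\xi$ directly yields $\nabla^\gamma\omega=\dot\alpha\big((h_1+2hb)\xi^2+hS\big)$. Choosing $j$ such that $\dot\alpha\ne0$, we get
\[(1-h)S\equiv(h_1+2hb)\,\xi^2.\]
As $p\ge2$, the form $\xi^2$ is nowhere a multiple of $g_1$. Hence $h$ cannot equal $1$ on an open set, and we may assume $h\ne1$. Then $S\equiv\mu\,\xi^2$ for the admissible function $\mu:=(h_1+2hb)/(1-h)$. This is the first equation in \eqref{s1}.

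It follows that $T\equiv(m-1)\xi^2$. If $p=2$, then $\Ric^\gamma\equiv0$, so $m=1$. In general we have $\dot T\equiv\dot\alpha\big(m_2+2a(m-1)\big)\xi^2$, and \eqref{var} gives the first equation in \eqref{s3}.

Exchanging the factors, we obtain $h\ne-1$, the function $\nu$, the formulas for $h_2$ and $l_1$, and the statement for $q=2$. The two remaining equations follow from $\mu_2=m_2-Qh_2$ and $\nu_1=l_1+Ph_1$.
\end{proof}

\begin{Lemma}\label{lcon}
The function $h$ is not constant on any non-empty open set, and
\begin{equation}\label{K}
\mu\nu+a\mu+b\nu+2Nh^2=0.
\end{equation}
Equivalently, $ml=C$, where $C:=ab-2Nh^2$.
\end{Lemma}

\begin{proof}
Suppose that $h$ is constant on an open set. Then $\mu=2hb/(1-h)$ and $\nu=-2ha/(1+h)$ are constant there. After division by $h$, the equations $\mu_2=0$ and $\nu_1=0$ become
\[(P-1)b+(Q+1)a+ab=0,\qquad(P+1)b+(Q-1)a+ab=0.\]
Hence $a=b$, that is, $h=0$. This contradicts Lemma \ref{lh}.

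Next we apply \eqref{comm} to $u=h$. By \eqref{s1} and \eqref{s2}, the left-hand side equals
\[(1-h)\mu_2+(1+h)\nu_1-(\mu+3+5Qh)h_2+(\nu+3-5Ph)h_1.\]
Substituting \eqref{s1} and \eqref{s2} once more, we find twice the left-hand side of \eqref{K}.
\end{proof}

\subsection{The second compatibility condition}

Since $C$ is a polynomial in $h$ with constant term $1$, Lemma \ref{lcon} allows us to assume that $\dd h$ and $C$ have no zeros. All first derivatives of $h,\mu,\nu$ are then rational functions of $h$ and $\mu$, and \eqref{comm} imposes one more relation.

To study it, we regard $h$ and $m$ as indeterminates in this subsection. Consider the rings
\[R:=\RM[h,C^{-1}],\qquad\mathcal A:=R[m,m^{-1}]=R[l,l^{-1}],\qquad\text{where }l:=C/m,\]
and the elements $\mu:=m-b$ and $\nu:=l-a$ of $\mathcal A$. Let $V_1$ be the derivation of $\mathcal A$ whose values on $h$ and $\nu$ are the expressions for $h_1$ and $\nu_1$ in Lemma \ref{lsys}. Let $V_2$ be the derivation whose values on $h$ and $\mu$ are the expressions for $h_2$ and $\mu_2$. Then
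\[\Gamma:=V_2V_1-V_1V_2+aV_1-bV_2\]
is a derivation as well. The computation in Lemma \ref{lcon} shows that $\Gamma h=0$, so $\Gamma\mu=\Gamma m$.

\begin{Lemma}\label{lG}
The element $\Gamma\mu$ is a polynomial of degree at most $2$ in $\mu$, with coefficients in $R$. Its Taylor expansion at $h=\mu=0$ is
\begin{equation}\label{G}
\Gamma\mu=-2N\big(3\mu^2-(N+10)h\mu-3(N-2)h^2\big)+O_3,
\end{equation}
where $O_3$ stands for terms of order at least $3$ in $(h,\mu)$.
\end{Lemma}

\begin{proof}
Put $\mathcal A_1:=R+Rm$ and $\mathcal A_2:=R+Rl$. By \eqref{s1}--\eqref{s3}, the elements $V_1h$ and $V_1l/l$ lie in $\mathcal A_1$, while $V_2h$ and $V_2m/m$ lie in $\mathcal A_2$. Since $ml=C$, we also have $V_1m/m\in\mathcal A_1$ and $V_2l/l\in\mathcal A_2$. Hence $V_2\mathcal A_1$ and $V_1\mathcal A_2$ are contained in $R+Rm+Rl$. The same is then true of
\[\frac{\Gamma m}m=V_2\Big(\frac{V_1m}m\Big)-V_1\Big(\frac{V_2m}m\Big)+a\frac{V_1m}m-b\frac{V_2m}m.\]
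Multiplying by $m$ proves the first assertion.

For the expansion, write $\nu=-\mu+\tau$. By \eqref{K},
\[\tau=\mu^2+Nh\mu-2Nh^2+O_3.\]
From \eqref{s1} and \eqref{s2} we get
\begin{align*}
V_2\mu&=-(N+1)\mu+(2P-Q)h\mu+Q\tau+O_3,\\
V_1\nu&=(N+1)\mu+(2Q-P)h\mu-(Q+1)\tau+O_3.
\end{align*}
Thus $V_1$ and $V_2$ vanish at the origin and have the same linear part $V_0$, given by
\begin{equation}\label{V0}
V_0h=\mu-2h,\qquad V_0\mu=-(N+1)\mu.
\end{equation}
We note that
\[V_0(\mu^2)=-2(N+1)\mu^2,\quad V_0(h\mu)=\mu^2-(N+3)h\mu,\quad V_0(h^2)=2h\mu-4h^2.\]
The difference $W:=V_1-V_2$ vanishes to second order. Using $V_1\mu=V_1\tau-V_1\nu$, we find
\[W\mu=V_0\tau+\tau-Nh\mu+O_3=-(N+1)\mu^2-N(N+7)h\mu+6Nh^2+O_3.\]
As $a-b=-Nh$, we have $\Gamma=V_2W-WV_2+aW-NhV_2$. Consequently
\begin{align*}
\Gamma\mu&=(V_0+N+2)W\mu+N(N+1)h\mu+O_3\\
&=N(N+1)\mu^2-N(N+7)(\mu^2-h\mu)+6N\big(2h\mu+(N-2)h^2\big)\\
&\qquad+N(N+1)h\mu+O_3,
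\end{align*}
which is \eqref{G}.
\end{proof}

\subsection{Proof of Theorem \ref{p1}}

We distinguish two cases.

{\bf Case 1: $N=2$.} Then $p=q=2$, so $m=l=1$ by Lemma \ref{lsys}. The relation $ml=C$ reads $1=1-5h^2$, which contradicts $h\ne0$.

{\bf Case 2: $N\ge3$.} By Lemma \ref{lG}, the equation $\Gamma\mu=0$ is quadratic in $\mu$, with leading coefficient $-6N$ at $h=0$. Its discriminant is
\[4N^2\big((N+10)^2+36(N-2)\big)h^2+O(h^3).\]
Both roots are therefore analytic near $h=0$, and they have the form $\mu=sh+O(h^2)$, where
\begin{equation}\label{slope}
3s^2-(N+10)s-3(N-2)=0.
\end{equation}

We now return to the functions $h$ and $\mu$ on $M$. By \eqref{comm}, they satisfy $\Gamma\mu=0$. Since $\dd h\ne0$, after shrinking we have $\mu=k(h)$, where $k$ is an analytic root of this quadratic equation on some interval. The chain rule gives $\mu_2=k'(h)h_2$, that is,
\begin{equation}\label{ode}
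V_2\mu=k'(h)\,V_2h\qquad\text{on the graph of }k.
\end{equation}
This is an identity between algebraic functions of $h$. It persists under analytic continuation, so it holds for at least one of the two roots near $h=0$. By \eqref{V0}, the terms of first order in \eqref{ode} give
\[-(N+1)s=s(s-2).\]
Hence $s=0$ or $s=1-N$. The left-hand side of \eqref{slope} equals $-3(N-2)$ in the first case and $4N^2-1$ in the second. Neither number is zero, and we have reached a contradiction.

Thus $\phi=0$ everywhere, and $D$ is closed.\qed

\begin{Remark}
The positivity of $g$ was not used. Theorem \ref{p1} holds in any signature, provided that $E$ and $F$ are non-degenerate.
\end{Remark}

The assumption on the ranks cannot be dropped.

\begin{Example}\label{exline}
Near the origin of $\RM\times\RM^{n-1}$, the metric $g=(1+xy^1)^2\dd x^2+|\dd y|^2$ is flat, since $1+xy^1$ is affine in $y$. It has the form \eqref{local} with $p=1$, $\alpha=\ln(1+xy^1)$ and $\beta=0$. The Weyl connection with Lee form $-\dd_2\alpha$ preserves the splitting and is not closed.
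\end{Example}

\section{Compact Einstein conformal products}

In this section $(M,g)$ is compact, $\Ric=\lambda g$, and $(D,E,F)$ is a conformal product structure.

\subsection{The case of a parallel line}

For earlier obstructions to umbilical foliations of codimension one, see \cite{LW}. The last step of the proof below is the usual Liouville argument for static metrics (cf. \cite{Case}).

\begin{Proposition}\label{line}
If $p=1$ and $n\ge3$, then $\lambda=0$ and $D=\nabla$.
\end{Proposition}

\begin{proof}
After passing to a double covering, $E$ is spanned by a unit vector field $\zeta$. Put $Z:=\nabla_\zeta\zeta$, which is tangent to $F$. In the local form \eqref{local}, with $g_1=\dd x^2$ and $\zeta=e^{-\alpha}\partial_x$, we have $Z^\flat=-\eta$ and
\[\nabla_X\zeta=HX\quad\text{for }X\in F,\qquad\text{where }H:=e^{-\alpha}\partial_x\beta.\]
Thus $\theta=Z^\flat-H\zeta^\flat$. As $P=0$ and $Q\ge1$, \eqref{mixed} says that $H$ is constant along $F$.

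We have $\dv\zeta=qH$ and
\[\dv Z=\Ric(\zeta,\zeta)+\zeta(\dv\zeta)+\operatorname{tr}(\nabla\zeta\circ\nabla\zeta)=\lambda+q\,\zeta(H)+qH^2.\]
For an integer $j\ge1$, we integrate the divergences of $H^j\zeta$ and $H^{j-1}Z$, use $Z(H)=0$, and eliminate the integral of $H^{j-1}\zeta(H)$. This gives
\[j\lambda\int_MH^{j-1}=q(q-j)\int_MH^{j+1}.\]
The choice $j=1$ shows that $\lambda\ge0$. Any odd $j>q$ then forces $H=0$, and $j=1$ gives $\lambda=0$.

The leaves $L$ of $F$ are now totally geodesic, and $R(X,\zeta)\zeta=\nabla_XZ-g(X,Z)Z$ for $X\in F$. Since $g$ is Ricci-flat, we get
\[\dv^LZ=|Z|^2,\qquad\Ric^L=Z^\flat\otimes Z^\flat-\nabla^LZ^\flat.\]
The form $Z^\flat=-\dd_2\alpha$ is closed along the leaves, so the Bochner formula on $L$ reads
\[\tfrac12\operatorname{tr}\nabla^L\dd|Z|^2=|\nabla^LZ|^2+\tfrac12Z(|Z|^2)+|Z|^4.\]
At a maximum point of $|Z|^2$ on $M$, this yields $Z=0$. Hence $Z$ vanishes identically, and $\theta=0$.
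\end{proof}

\subsection{The closed case}

The following statement is essentially contained in \cite{KR,Mor,BFM}, together with the theorem of D.-S.~Kim and Y.~H.~Kim \cite{KK} on warped products. We include a direct proof, which treats exact and non-exact connections at once.

\begin{Proposition}\label{closed}
If $p,q\ge2$, $D$ is closed and $D\ne\nabla$, then the conclusions of Theorem \ref{p2} hold.
\end{Proposition}

\begin{proof}
Suppose first that $p=q=2$. On a finite covering $\overline M$ both planes are oriented, so $D$ preserves an orthogonal complex structure. By Theorem \ref{mmp}, $D$ is exact on $\overline M$, and $\overline M$ is simply connected with odd intersection form. But the de Rham theorem shows that $\overline M$ is diffeomorphic to $S^2\times S^2$, which is a contradiction. Hence $n\ge5$.

Locally $\theta=\dd\ln\sigma$, and $\bar g:=\sigma^2g$ is a Riemannian product $g_1+g_2$. By \cite[Theorem 1.159]{Besse}, the Einstein equation becomes
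\begin{equation}\label{ce}
\Ric^{\bar g}+N\sigma^{-1}\nabla^{\bar g}\dd\sigma=\sigma^{-2}r\,\bar g,
\end{equation}
where $r:=\lambda-\dv_g\theta$, and
\begin{equation}\label{divth}
\dv_g\theta=\sigma\operatorname{tr}_{\bar g}\nabla^{\bar g}\dd\sigma-(n-1)|\dd\sigma|^2_{\bar g}.
\end{equation}
The mixed part of \eqref{ce} gives $\sigma=\sigma_1(x)+\sigma_2(y)$. The functions
\[u:=|\theta|_E|_g^2=|\dd\sigma_1|^2_{g_1},\qquad w:=|\theta|_F|_g^2=|\dd\sigma_2|^2_{g_2}\]
are globally defined on $M$.

{\bf Claim.} The product $uw$ vanishes identically.

{\it Proof of the Claim.} Otherwise $uw$ has a positive maximum, and we work near a point where it is attained. On $E$, \eqref{ce} gives $\sigma\Ric^{g_1}+N\nabla^{g_1}\dd\sigma_1\equiv0$. Since $\dd\sigma_2\ne0$, differentiating with respect to $y$ shows that both terms are multiples of $g_1$. The same holds on $F$, so $\Ric^{g_i}=\rho_ig_i$ and $\nabla^{g_i}\dd\sigma_i=c_ig_i$ for some functions $\rho_i,c_i$ on $U_i$. Now \eqref{ce} implies
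\begin{equation}\label{rho}
(\rho_1-\rho_2)(\sigma_1+\sigma_2)+N(c_1-c_2)=0.
\end{equation}
Applying $\dd_1\dd_2$ gives $\dd\rho_1\otimes\dd\sigma_2=\dd\sigma_1\otimes\dd\rho_2$. One of the factors has dimension at least $3$, so one of the $\rho_i$ is constant by Schur's lemma. Hence both are constant. With $\kappa:=(\rho_1-\rho_2)/N$, we get from \eqref{rho}
\[\dd c_1=-\kappa\,\dd\sigma_1,\qquad\dd c_2=\kappa\,\dd\sigma_2.\]

At the chosen point, $u(x)$ and $w(y)$ both have a local maximum. As $\dd u=2c_1\dd\sigma_1$ and $\dd w=2c_2\dd\sigma_2$, we have $c_1=c_2=0$ there. The Hessians of $u$ and $w$ at this point are $-2\kappa\,\dd\sigma_1^2$ and $2\kappa\,\dd\sigma_2^2$, so $\kappa=0$. Thus $c_1$ and $c_2$ vanish near the point, and $uw$ is constant near it.

The set of maximum points is therefore open, hence equal to $M$, and $\nabla^{\bar g}\dd\sigma=0$ everywhere. By \eqref{divth}, $\dv_g\theta<0$ on $M$. This is impossible, and the claim is proved.

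On each connected product neighbourhood, $\sigma$ thus depends on one factor only, say on $x$. Then so does $r$, and \eqref{ce} gives $\Ric^{g_2}=\sigma^{-2}r\,g_2$. It follows that $\sigma^{-2}r$ is locally constant. In other words,
\[\dd r=2r\theta\qquad\text{on }M.\]
In particular, $r$ is either identically zero or nowhere zero, and its mean value is $\lambda$.

If $r=0$, then $\lambda=0$ and $\theta$ is harmonic, hence parallel. But where $\sigma$ depends only on $x$, we have $\nabla_X\theta^\sharp=-|\theta|^2X$ for $X\in F$. So $\theta=0$, contrary to our assumption.

If $r<0$, then $\lambda<0$, $\theta=\frac12\dd\ln|r|$ and $\dv_g\theta=|r|-|\lambda|$. Evaluating at a maximum and at a minimum of $|r|$ shows that $r$ is constant, so again $\theta=0$.

Therefore $r>0$ and $\lambda>0$. By Myers' theorem the universal covering is compact. On it, $\sigma$ and $\bar g$ are globally defined, and $\bar g$ is a global product by the de Rham theorem. By the claim, $\sigma$ depends on only one factor, which we call $M_1$. Then $g=\sigma^{-2}g_1+\sigma^{-2}g_2$ is a warped product of the required form, with $f=1/\sigma$.
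\end{proof}

\subsection{Proof of Theorem \ref{p2}}

Since $D\ne\nabla$, Proposition \ref{line} shows that $p,q\ge2$. By Theorem \ref{p1}, $D$ is closed, and Proposition \ref{closed} applies.\qed

\begin{Example}
On the half-space $\{x^1+y^1>0\}$ of $\RM^p\times\RM^q$, the metric $(x^1+y^1)^{-2}(|\dd x|^2+|\dd y|^2)$ is complete and has constant negative curvature. The standard flat connection defines a conformal product structure whose Lee form is non-zero on both factors. Compactness thus cannot be replaced by completeness in Theorem \ref{p2}.
\end{Example}

\section{The holonomy problem for Weyl connections}

Let $(M^n,g)$, $n\ge3$, be a compact manifold with $\Ric=\lambda g$, and let $D\ne\nabla$ be a Weyl connection. We denote by $\mathfrak g$ the projection of its holonomy algebra to $\mathfrak{so}(n)$, and assume that $\mathfrak g\ne\mathfrak{so}(n)$. When $D$ is closed, we denote by $\bar g$ a $D$-parallel metric conformal to $g$ on the universal covering $\widetilde M$.

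\begin{Lemma}\label{ein}
If $D$ is closed, then $\bar g$ is not Einstein.
\end{Lemma}

\begin{proof}
Suppose that $\bar g$ is Einstein. If $\theta$ is exact, then $\bar g$ descends to $M$ and is not homothetic to $g$. By Obata's theorem \cite{Obata} it is a round metric, so $\mathfrak g=\mathfrak{so}(n)$, which is excluded.

If $\theta$ is not exact, then $\lambda\le0$ by Myers' theorem. Moreover, some deck transformation is a non-isometric homothety of $\bar g$, so $\Scal^{\bar g}=0$. This means that
\[n\lambda=2(n-1)\dv_g\theta+(n-1)(n-2)|\theta|^2.\]
Integrating over $M$ gives $\theta=0$, a contradiction.
\end{proof}

\subsection{The reducible case}

\begin{Proposition}\label{red}
If $\mathfrak g$ is reducible, then a finite covering of $M$ carries a $D$-parallel orthogonal splitting of its tangent bundle into two non-zero subbundles.
\end{Proposition}

\begin{proof}
If $\mathfrak g=0$, then $R^D=\dd\theta\otimes\mathrm{Id}$, and the first Bianchi identity gives $\dd\theta=0$. Then $\bar g$ is flat, which contradicts Lemma \ref{ein}. So $\mathfrak g\ne0$.

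Suppose that $\mathfrak g$ preserves a subspace of dimension and codimension at least $2$. By Theorem \ref{p1}, applied on $\widetilde M$, the connection $D$ is closed. The non-trivial irreducible summands of the holonomy representation of $\bar g$ are uniquely determined and finite in number. They are permuted by $\pi_1(M)$, so any one of them descends to a finite covering of $M$.

Otherwise $\mathfrak g$ preserves a line, and this line is unique. Indeed, two invariant lines would span an invariant plane if $n\ge4$, and would force $\mathfrak g=0$ if $n=3$. The corresponding parallel distribution thus descends to $M$.
\end{proof}

\subsection{The irreducible case}

We use the following consequence of the classification of irreducible holonomy groups of torsion-free connections by S.~Merkulov and L.~Schwachh\"ofer \cite{MS} (see \cite{BM}): if $n\ne4$, a Weyl connection whose restricted holonomy is irreducible and non-generic is closed.

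\begin{Proposition}\label{irr}
If $\mathfrak g$ is irreducible, then $D$ is closed and $\mathfrak g=\mathfrak u(n/2)$.
\end{Proposition}

\begin{proof}
Only the case $n=4$ needs an argument for closedness. Here $\mathfrak g$ is $\mathfrak{su}(2)$ or $\mathfrak u(2)$, so $D$ preserves an orthogonal complex structure on $\widetilde M$. By the Riemannian Goldberg--Sachs theorem \cite{AG}, the differential of the Lee form of an Einstein Hermitian surface is anti-self-dual. On $M$, or on its orientation covering, the integral of $|\dd\theta|^2$ is therefore equal up to sign to the integral of $\dd\theta\wedge\dd\theta$, which vanishes.

By the Berger--Simons theorem, a metric with irreducible non-generic restricted holonomy is Einstein unless its restricted holonomy group is $\U(n/2)$, see \cite[Chapter 10]{Besse}. We conclude by Lemma \ref{ein}.
\end{proof}

\subsection{Proof of Theorem \ref{p3}}

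If $\mathfrak g$ is reducible, Proposition \ref{red} and Theorem \ref{p2} give case (1).

If $\mathfrak g$ is irreducible, Proposition \ref{irr} shows that $\bar g$ is K\"ahler with respect to a complex structure which is unique up to sign. It descends to $M$ or to a double covering, where it defines a non-K\"ahler lcK structure. By Theorem \ref{mmp} the scalar curvature is positive, so $\widetilde M$ is compact. For $n\ge6$, the same theorem applied to $\widetilde M$ gives case (2b). For $n=4$ we obtain case (2a) from the theorem of C.~LeBrun \cite{LeBrun}: a compact Einstein Hermitian surface which is not K\"ahler is homothetic to the Page metric or to the Chen--LeBrun--Weber metric.

In all cases $\theta$ is closed and $\pi_1(M)$ is finite, so $D$ is exact.\qed

\end{document}
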